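\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[textwidth=16cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\leps}{|\log\eps|}
\newcommand{\haus}{\mathcal H^1}
\newcommand{\J}{\mathcal J}
\newcommand{\as}{\mathcal{AS}}
\newcommand{\ls}{\mathcal{LS}_\lambda}
\newcommand{\ren}{\mathcal W}
\newcommand{\rem}{\mathcal R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Fractional vortices with arbitrary line tension]{Renormalized energy and core structure of fractional vortices with arbitrary line tension on 2-dimensional Riemannian manifolds}
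\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Ginzburg--Landau energy for sections of a Hermitian line bundle over a closed surface which may jump by $m$-th roots of unity, at a cost $\lambda_\eps$ per unit length. Badal and Cicalese found its second order $\Gamma$-limit for tangent fields and $\lambda_\eps=1$, with compactness under an $L^\infty$ bound. We prove compactness and $\Gamma$-convergence for every line tension $\lambda_\eps\in(0,\infty]$, without such a bound, and we identify the fractional core energy. We also describe minimizers at positive $\eps$, cores included. Their jump set is always a finite geodesic network. When $\eps$ and $\eps\lambda_\eps$ are small they have exactly $m|\chi|$ zeros, $\chi$ being the degree of the bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In ripple phases of lipid membranes, in liquid crystals and in crystal plasticity, a point defect can lower its energy by splitting into defects of fractional charge. The fragments stay tied together by line defects. How far they separate depends on the balance between their logarithmic repulsion and the tension of the lines. A continuum model for this phenomenon was analysed in the plane by Goldman, Merlet and Millot \cite{GMM}, and on closed surfaces by Badal and Cicalese \cite{BC}, who extended the theory of integer vortices of Ignat and Jerrard \cite{IJ}. Related lattice and phase field models are studied in \cite{BCDP,Ba,CMSW}. In these models the line tension has order one. Here we treat all tensions, and we look inside the vortex cores.

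Let $(S,g)$ be a closed, connected, oriented Riemannian surface. Let $L$ be a Hermitian line bundle over $S$, of degree $\chi$, with a metric connection $\nabla$. The main example is $L=TS$, for which $\chi$ is the Euler characteristic. Fix an integer $m\ge2$. The class $\as(S)$ of admissible fields consists of the $SBV^2$ sections of $L$ whose two traces on the jump set $\J_u$ differ by an $m$-th root of unity. For $\eps\in(0,1]$ and $\lambda\in(0,\infty]$ we set
\[
GL_{\eps,\lambda}(u):=\int_S\frac12|\nabla u|^2+\frac1{4\eps^2}(1-|u|^2)^2\,\vol+\lambda\,\haus_g(\J_u),
\]
with $\infty\cdot0=0$. The choice $\lambda=1$ gives the functional of \cite{BC}. The choice $\lambda=\infty$ forbids jumps and gives that of \cite{IJ}.

Heuristically, a vortex of degree one splits into $m$ vortices of degree $1/m$ at mutual distance about $1/\lambda$, provided that this distance exceeds the core size $\eps$. Theorems \ref{thm:gamma} and \ref{thm:core} confirm this picture up to errors $o(1)$ in the energy. Apart from the interaction at macroscopic distances, one unit of degree costs
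\begin{align*}
&\tfrac\pi m\leps+m\gamma_m&&\text{if }\lambda_\eps=O(1),\\
&\tfrac\pi m\leps+\pi\big(1-\tfrac1m\big)\log\lambda_\eps+m\gamma_m+\sigma_m&&\text{if }1\ll\lambda_\eps\ll\eps^{-1},\\
&\pi\leps+\beta_m(\ell)&&\text{if }\eps\lambda_\eps\to\ell\in(0,\infty].
\end{align*}
The constant $\gamma_m$ is defined in \cite{GMM,BC} by a minimum problem; we show that it is the energy of a radial profile. The constant $\sigma_m$ is the minimum of an explicit function of $m$ points in the plane. The function $\beta_m$ is concave and, beyond a finite threshold, equals the classical core energy of \cite{BBH}. For $L=TS$ and $\lambda_\eps=1$, Theorem \ref{thm:gamma} gives the main theorem of \cite{BC} without its $L^\infty$ hypothesis (see Remark \ref{rem:BC}).

Our last result, Theorem \ref{thm:min}, concerns minimizers at positive $\eps$. For convex planar domains, $\lambda=1$ and small $\eps$, it is proved in \cite{GMM} that the jump set is a finite union of segments \emph{outside a fixed neighbourhood of the limit vortices}. The behaviour near the vortices is left open there. We prove that the whole jump set is a finite geodesic network, with no smallness assumption. When $\eps\lambda_\eps\to0$, we prove that each fractional core contains exactly one zero. This also completes the planar picture (Remark \ref{rem:planar}). In the critical regime $\eps\lambda_\eps\sim1$ we do not count the zeros, and below the threshold we know $\beta_m$ only through its cell formula.

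We now describe the main difficulties. For unbounded tension, the lower bound must count fractional degrees at small scales and integer degrees at large scales, with a bounded error. We obtain it by combining the growth rule of Jerrard \cite{J} with the level set argument of Sandier \cite{S}. (Leading order results for a related model with diverging tension and unconstrained jumps are in \cite{DSV}.) Our bound has a remainder which controls the modulus, the length of the jump set and an $L^p$ norm of the phase gradient. In isothermal coordinates this remainder absorbs all geometric errors. The $\Gamma$-convergence proof can then follow the flat scheme of \cite{AP,GMM}.

At a zero of a minimizer, the bulk and length terms no longer decouple. There we use monotonicity formulas and an epiperimetric inequality in the spirit of Weiss \cite{W}, with Fourier competitors as in \cite{SV}. The case $m=2$ is critical, because the two terms scale in the same way. The core profile is identified by adapting an identity of Mironescu \cite{M} to fractional degree. Recent work on the radial minimizer of degree one \cite{CLWY} and on the unconstrained Mumford--Shah functional \cite{O} concerns different problems and is not used.

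\section{Preliminaries}

Throughout, $\alpha:=1/m$, and $\eps\to0$ along a sequence. Constants $c,C>0$ may change from line to line. The symbols $o(1)$ and $o_r(1)$ refer to $\eps\to0$ and $r\to0$.

\subsection{Sections of bounded variation}

We refer to \cite{AFP} and \cite[Section 2.1]{BC} for $SBV$ functions and sections. Statements about circles are meant for almost every radius, so that the slicing theory of $SBV$ applies.

Define $P\colon L\to L^{\otimes m}$ by $P(z):=z^{\otimes m}/|z|^{m-1}$ and $P(0):=0$. The use of the tensor power, familiar for direction fields \cite{KCPS}, makes $P$ independent of any frame. The map $P$ is Lipschitz and positively $1$-homogeneous on the fibres. We call $u$ a \emph{root} of $v$ if $P(u)=v$. By the chain rule, $u\in SBV^2$ is admissible if and only if $v:=P(u)\in W^{1,2}$. We always write
\[
\rho:=|u|=|v|,\qquad j(u):=\langle\nabla u,iu\rangle,\qquad \xi:=|j(u)|/\rho^2,
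\]
with $\xi=0$ where $\rho=0$. Then
\begin{equation}\label{split}
j(v)=mj(u),\qquad|\nabla u|^2=|\nabla\rho|^2+\rho^2\xi^2=\alpha^2|\nabla v|^2+(1-\alpha^2)|\nabla\rho|^2.
\end{equation}
Truncation and $SBV$ compactness show that $GL_{\eps,\lambda}$ has minimizers, and that they satisfy $\rho\le1$.

On planar sets $D$ we use the density $e_\eps(u):=\frac12|\nabla u|^2+\frac1{4\eps^2}(1-|u|^2)^2$ and, for a fixed $p\in(1,2)$,
\begin{gather*}
E_\eps(u,D):=\int_De_\eps(u),\qquad F_{\eps,\lambda}(u,D):=E_\eps(u,D)+\lambda\haus(\J_u\cap D),\\
\rem(u,D):=E_\eps(\rho,D)+\lambda\haus(\J_u\cap D)+\int_D\rho^2\xi^p.
\end{gather*}
By \eqref{split}, $E_\eps(u,D)$ is a functional of $v$. We denote it by $E^{(m)}_\eps(v,D)$. It is defined and strongly continuous on all of $W^{1,2}$.

Every $x\in S$ is the centre of an \emph{adapted chart}. By this we mean isothermal coordinates on a disc $B_{r_0}$, together with a unit frame of $L$, in which
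\begin{equation}\label{chart}
g=w^2|dy|^2,\qquad\nabla=d+iA,\qquad|w(y)-1|+|A(y)|\le C|y|.
\end{equation}
The small radius $r_0$ and the $C^1$ bounds on $w$ and $A$ do not depend on $x$. We write $B_r(x)$ for the coordinate discs. In a chart, $\nabla$, $j$, $\xi$ and $\haus$ denote the Euclidean objects. The Dirichlet integral is conformally invariant and $|j(u)|\le\rho^2(1+\xi^p)$. Therefore
\begin{equation}\label{compare}
|GL_{\eps,\lambda}(u,D)-F_{\eps,\lambda}(u,D)|\le Cr\,(1+\rem(u,D))\qquad\text{for }D\subset\bar B_r(x).
\end{equation}

The next lemma uses the averaging argument of \cite{DI}.

\begin{lemma}[Roots]\label{lem:root}
Let $B$ be a disc, $s\in(1,2]$, $v\in W^{1,s}\cap L^\infty(B;\cc)$ and $\delta>0$. Then $(|v|-\delta)_+v/|v|$ has a root $u\in SBV^s(B)$ with $\haus(\J_u)\le\delta^{-1}\int_B|\nabla v|$.
\end{lemma}

\begin{proof}
Let $v$ be smooth. By the coarea formula there is a regular value $\zeta$ of $v/|v|$ such that $\{|v|>\delta,\ v/|v|=\zeta\}$ has length at most $\delta^{-1}\int|\nabla v|$. Use a branch of $P^{-1}$ cut along the ray through $\zeta$. The general case follows by approximation and $SBV$ compactness.
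\end{proof}

\subsection{Vorticity}

Let $\kappa\vol=-dA$ be the curvature of $L$, so that $\int_S\kappa\vol=2\pi\chi$. The \emph{vorticity} of $u$ is the distribution
\[
\omega(u):=\tfrac1{2\pi}\big(dj(u)+\kappa\vol\big).
\]
Vorticities will converge in the flat norm, which is dual to the $W^{1,\infty}$ norm.

\begin{lemma}[Lower bound on circles]\label{lem:circle}
Let $s\ge\eps$. Then $\int_{\partial B_s}e_\eps(\rho)\ge c\,\eps^{-1}\max_{\partial B_s}(1-\rho)^2$. If $v$ has no zero on $\partial B_s$ and has degree $d$ there, then
\[
\int_{\partial B_s}e_\eps(u)\ge\frac{\pi\alpha^2d^2}{s}-C_d\frac{\eps}{s^2}.
\]
\end{lemma}

\begin{proof}
Let $b:=\max_{\partial B_s}|1-\rho|$. Then $b^2\le\frac1{2\pi s}\int(1-\rho)^2+2\int|1-\rho||\nabla\rho|\le C\eps\int e_\eps(\rho)$. Since $\int_{\partial B_s}\xi\ge2\pi\alpha|d|$, the energy on the circle is at least $(1-2b)\pi\alpha^2d^2/s+cb^2/\eps$. Now minimize in $b$.
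\end{proof}

A radius $s$ is \emph{$d$-regular} if $\rho\ge\frac12$ on $\partial B_s$ and $\deg(v,\partial B_s)=d$. A sequence $(u_\eps)$ \emph{has degree $d$ in $B_r$} if the set of radii in $(0,r)$ which are not $d$-regular has measure $o(1)$.

\begin{lemma}\label{lem:vort}
Let $GL_{\eps,\lambda_\eps}(u_\eps)\le C\leps$. Up to a subsequence, $\omega(u_\eps)\to\mu=\alpha\sum_kd_k\delta_{x_k}$, a finite sum with distinct $x_k$, $d_k\in\zz\setminus\{0\}$ and $\mu(S)=\chi$. Moreover $(u_\eps)$ has degree $d_k$ in $B_r(x_k)$ for all small $r$.
\end{lemma}

\begin{proof}
In a chart, $v_\eps=P(u_\eps)$ satisfies $E_\eps(v_\eps)\le C\leps$. Under this bound, a subsequence of $\frac1{2\pi}dj(v_\eps)$ converges in the flat norm to a finite sum of Dirac masses with integer weights \cite{JS}. The difference between $\omega(u_\eps)$ and $\frac\alpha{2\pi}dj(v_\eps)$ is $\frac1{2\pi}d((\rho_\eps^2-1)A)$, which tends to $0$. A partition of unity gives the first claim.

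Radial test functions show that $s\mapsto\frac1{2\pi}\int_{\partial B_s}j(v_\eps)$ tends to $d_k$ in $L^1(0,r)$. By Lemma \ref{lem:circle}, $\rho_\eps\ge\frac12$ on $\partial B_s$ outside a set of radii of measure $O(\eps\leps)$. On these circles, replacing $j(v_\eps)$ by $j(v_\eps)/\rho_\eps^2$ causes an $L^1$ error of at most $C\|1-\rho_\eps^2\|_{L^2}\|\nabla v_\eps\|_{L^2}=o(1)$. This gives the second claim.
\end{proof}

\section{Statement of the main results}

We begin with the core energies. As in \cite{GMM,BC}, let
\[
\gamma_m:=\inf_{R>0}\Big(\min\big\{E_1^{(m)}(v,B_R):v=\tfrac y{|y|}\text{ on }\partial B_R\big\}-\pi\alpha^2\log R\Big)\in\mathbb R.
\]
For integer vortices and $\ell\in(0,\infty]$ we introduce
\[
I(\eps,\lambda):=\inf\big\{F_{\eps,\lambda}(u,\bar B_1):u\in\as(B_4),\ u=\tfrac y{|y|}\text{ outside }B_1\big\},\qquad
\beta_m(\ell):=\inf_{R\ge1}\big(I(\tfrac1R,\ell R)-\pi\log R\big).
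\]
Extension by $y/|y|$ shows that both brackets are nonincreasing in $R$. Hence both infima are limits as $R\to\infty$. The number $\gamma_1:=\beta_m(\infty)$ is the core energy of \cite{BBH}.

Let now $\lambda_\eps\in(0,\infty]$ converge to $\lambda\in[0,\infty]$. Every sequence of tensions has such a subsequence. The \emph{elementary charge} $q$ and its \emph{cost} $c_\eps$ are
\[
q:=\alpha,\quad c_\eps:=\pi\alpha^2\leps+\gamma_m\quad\text{if }\lambda<\infty;\qquad\quad
q:=1,\quad c_\eps:=\pi\leps+\beta_m(\eps\lambda_\eps)\quad\text{if }\lambda=\infty.
\]
The class $\ls$ of \emph{limit fields} consists of the $SBV$ sections $u$ of $L$ such that
\begin{enumerate}[label=(\alph*)]
\item $|u|=1$, $\haus_g(\J_u)<\infty$, and $\haus_g(\J_u)=0$ if $\lambda=\infty$;
\item $\omega(u)=q\sum_{k=1}^Ks_k\delta_{x_k}$ for some $K\ge0$, distinct points $x_k$ and signs $s_k=\pm1$;
\item $P(u)\in W^{1,2}_{\rm loc}(S\setminus\{x_1,\dots,x_K\})$, and $P(u)\in W^{1,p}(S)$ for all $p<2$.
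\end{enumerate}
With $S_r:=S\setminus\bigcup_k\bar B_r(x_k)$ we define
\[
\ren(u):=\lim_{r\to0}\Big(\frac12\int_{S_r}|\nabla u|^2\vol-K\pi q^2|\log r|\Big),\qquad GL_0(u):=\ren(u)+\lambda\haus_g(\J_u).
\]
To see that the limit exists, let $U:=P(u)$ if $q=\alpha$ and $U:=u$ if $q=1$. In the chart at $x_k$ we have $U=e^{i(s_k\theta+\varphi)}$, where $\theta$ is the polar angle and $\varphi\in W^{1,p}$. Then
\begin{equation}\label{phase}
\frac12\int_{B_{r'}\setminus B_r}|\nabla u|^2=\pi q^2\log\frac{r'}r+\frac{q^2}2\int_{B_{r'}\setminus B_r}|\nabla\varphi|^2,
\end{equation}
and the terms containing $A$ are integrable. So $\ren(u)\in(-\infty,\infty]$, and it is finite exactly when each $\varphi$ is in $W^{1,2}$. By \eqref{chart}, geodesic balls give the same limit.

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $\lambda_\eps\to\lambda\in[0,\infty]$. The following statements hold. If $\lambda=0$, convergence of fields and of their gradients refers to $P(u_\eps)$ and $P(u)$.
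\begin{enumerate}[label=(\roman*)]
\item \emph{Compactness.} Let $u_\eps\in\as(S)$ satisfy $GL_{\eps,\lambda_\eps}(u_\eps)\le Kc_\eps+C$ for an integer $K\ge0$. Up to a subsequence, $\omega(u_\eps)$ converges to a finite sum $\mu$ of Dirac masses with weights in $\alpha\zz$, with $\mu(S)=\chi$ and $|\mu|(S)\le qK$.

If $|\mu|(S)=qK$, then $\lambda_\eps\haus_g(\J_{u_\eps})$ is bounded, and there is $u\in\ls$ with $\omega(u)=\mu$ such that, up to a subsequence, $u_\eps\to u$ in $L^1$ and $\nabla u_\eps\rightharpoonup\nabla u$ in $L^2_{\rm loc}(S\setminus\spt\mu)$ and in $L^p(S)$ for all $p<2$.
\item \emph{$\Gamma$-liminf.} Let $u\in\ls$ have $K$ vortices. If $u_\eps\to u$ in $L^1$ and $\omega(u_\eps)\to\omega(u)$, then
\[
\liminf_{\eps\to0}\big(GL_{\eps,\lambda_\eps}(u_\eps)-Kc_\eps\big)\ge GL_0(u).
\]
\item \emph{$\Gamma$-limsup.} For every such $u$ there are $u_\eps\in\as(S)$ with $u_\eps\to u$ in $L^1$, $\omega(u_\eps)\to\omega(u)$ and
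\[
\limsup_{\eps\to0}\big(GL_{\eps,\lambda_\eps}(u_\eps)-Kc_\eps\big)\le GL_0(u).
\]
\end{enumerate}
\end{theorem}

Since $|\mu|(S)\ge|\chi|$, it follows that
\begin{equation}\label{minima}
\min GL_{\eps,\lambda_\eps}=\frac{|\chi|}q\,c_\eps+\min\Big\{GL_0(u):u\in\ls\text{ has }\frac{|\chi|}q\text{ vortices}\Big\}+o(1).
\end{equation}

\begin{remark}\label{rem:BC}
The setting of \cite{BC} is $L=TS$, $\lambda_\eps=1$, $K=mN$. Under the $L^\infty$ bound assumed there, (i) gives weak convergence in $SBV^p$. The condition $\omega(u_\eps)\to\omega(u)$ in (ii) is used in the proof in \cite{BC}, although it is not listed in the statement. By (i), it can be omitted when all vortices of $u$ have the same sign. In general it cannot. On a flat torus, write $u=e^{i\varphi}$ with $\varphi$ bounded and mollify $\varphi$ slowly: this gives $u_\eps\to u$ in $L^1$ with energy $o(\leps)$.
\end{remark}

Let $f$ be the increasing solution of
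\[
f''+\frac{f'}r-\frac{\alpha^2}{r^2}f+(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1;
\]
see \cite{CEQ}, where real degrees are allowed. As $r\to0$ it satisfies $f=f_0r^\alpha(1+O(r^2))$ with $f_0>0$, and $rf'/f=\alpha+O(r^2)$. As $r\to\infty$ it satisfies $1-f=O(r^{-2})$.

For distinct points $a_1,\dots,a_m\in\cc$, let $\St(a)$ be the least length of a connected set containing them, and set
\[
\mathcal V(a):=\St(a)-\pi\alpha^2\sum_{i\ne j}\log|a_i-a_j|,\qquad\sigma_m:=\min\mathcal V.
\]
For example, $\sigma_2=\frac\pi2(1-\log\frac\pi2)$, attained when $|a_1-a_2|=\frac\pi2$.

\begin{theorem}[Core energies]\label{thm:core}
We have
\[
\gamma_m=\lim_{R\to\infty}\Big(\pi\int_0^R\Big(f'^2+\frac{\alpha^2f^2}{r^2}+\frac{(1-f^2)^2}2\Big)r\,dr-\pi\alpha^2\log R\Big).
\]
The function $\beta_m$ is finite, concave and nondecreasing. It equals $\gamma_1$ for all sufficiently large $\ell$, and
\[
\beta_m(\ell)=\pi(1-\alpha)\log\ell+m\gamma_m+\sigma_m+o(1)\qquad\text{as }\ell\to0.
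\]
\end{theorem}

\begin{theorem}[Structure of minimizers]\label{thm:min}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $u$ minimize $GL_{\eps,\lambda}$, where $\eps\in(0,1]$ and $\lambda\in(0,\infty)$ are arbitrary. Then $P(u)$ is H\"older continuous, $u$ is smooth outside $\Sigma_u:=\overline{\J_u}$, and $\Sigma_u$ is a finite union of geodesic arcs. Only finitely many zeros of $u$ lie on $\Sigma_u$. Every other vertex of $\Sigma_u$ is a triple junction with angles of $120^\circ$. There is $\ell_*$, independent of $\eps$ and $\lambda$, such that $\Sigma_u=\emptyset$ if $\eps\lambda>\ell_*$.
\item Let $u_\eps$ minimize $GL_{\eps,\lambda_\eps}$, where $\eps\to0$ and $\eps\lambda_\eps\to0$. For small $\eps$, $P(u_\eps)$ has exactly $m|\chi|$ zeros $x_i^\eps$, each of index $\sgn\chi$, and
\[
|u_\eps(x)|=(1+o(1))\prod_if\big(\dist_g(x,x_i^\eps)/\eps\big)\qquad\text{uniformly in }x\in S.
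\]
\item If in addition $\lambda_\eps\to\infty$, then, up to a subsequence, the zeros form $|\chi|$ groups of $m$ points, converging to $|\chi|$ distinct points of $S$. In the adapted charts at these points, each group converges, after translation and dilation by $\lambda_\eps$, to a minimizer of $\mathcal V$.
\end{enumerate}
\end{theorem}

\section{Proof of $\Gamma$-convergence}

\subsection{Compactness}

Set
\[
\Lambda(\eps,\lambda):=\pi\alpha\leps+\pi(1-\alpha)\log^+\min\{\lambda,\eps^{-1}\},\qquad\Lambda_\eps:=\Lambda(\eps,\lambda_\eps).
\]
For fixed $r\le1$ and small $\eps$ we have
\begin{equation}\label{scale}
\Lambda(\eps/r,r\lambda_\eps)\ge\Lambda_\eps+\pi q\log r-C,
\end{equation}
with $C$ independent of $r$. The following estimate is proved in Appendix \ref{app}.

\begin{theorem}[Ball construction with line tension]\label{thm:ball}
Let $\eps\le r\le1$, $\lambda\in(0,\infty]$, $d\in\zz\setminus\{0\}$ and $u\in\as(B_r)$. Assume that the $d$-regular radii in $(\frac r4,\frac r2)$ have measure greater than $\frac r8$. Then
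\[
F_{\eps,\lambda}(u,B_r)\ge\alpha|d|\,\Lambda(\eps/r,r\lambda)+\tfrac12\rem(u,B_r)-C(m,d,p).
\]
\end{theorem}

\begin{lemma}\label{lem:I}
We have $I(\eps,\lambda)=\Lambda(\eps,\lambda)+O(1)$ uniformly for $\eps\le1\le\lambda$. Consequently $\beta_m(\ell)=\pi(1-\alpha)\log\min\{\ell,1\}+O(1)$, and $c_\eps=q\Lambda_\eps+O(1)$ in all regimes.
\end{lemma}

\begin{proof}
The lower bound is Theorem \ref{thm:ball} with $d=m$, after rescaling $B_4$ to $B_1$. If $\eps\lambda\ge1$, the field $y/\max\{|y|,\eps\}$ gives the upper bound.

Let $\ell:=\eps\lambda<1$. After dilation, we must bound $F_{\ell,1}$ on $\bar B_\lambda$. Given distinct $a_1,\dots,a_m$, the field
\begin{equation}\label{ua}
u_a(y):=\prod_{i=1}^m\Big(\frac{y-a_i}{|y-a_i|}\Big)^\alpha
\end{equation}
has a single-valued branch outside a shortest tree joining the $a_i$. For $|y|\ge2\max|a_i|$ it equals $e^{i(\theta+\varphi)}$ with $|\varphi|+|y||\nabla\varphi|\le C/|y|$. Fix $a_i\in B_{1/4}$, cut off $\varphi$ in $B_1\setminus B_{1/2}$, and multiply by $\prod_i\min\{2|y-a_i|/\ell,1\}$. The resulting energy is at most $\pi\alpha|\log\ell|+\pi\log\lambda+C=\Lambda(\eps,\lambda)+C$.
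\end{proof}

\begin{lemma}[Quantization]\label{lem:quant}
Let $r\le1$. Assume that $(u_\eps)$ has degree $d\ne0$ in $B_r$ and that $F_{\eps,\lambda_\eps}(u_\eps,B_r)\le\alpha|d|\Lambda_\eps+C$. Then $\alpha|d|=q$.
\end{lemma}

\begin{proof}
Call a radius \emph{good} if it is $d$-regular and, in case $\lambda=\infty$, its circle does not meet $\J_{u_\eps}$. By Theorem \ref{thm:ball}, $\lambda_\eps\haus(\J_{u_\eps}\cap B_r)\le C$. Hence the radii that are not good have measure $o(1)$. If $\lambda=\infty$, then $u_\eps$ is continuous on good circles, so $m$ divides $d$. Thus $\alpha d\in q\zz$ in all cases.

Apply Theorem \ref{thm:ball} in $B_t$, $t<r$. By \eqref{scale},
\begin{equation}\label{annulus}
\limsup_{\eps\to0}E_\eps(u_\eps,B_r\setminus B_t)\le\pi q\alpha|d|\,|\log t|+C,
\end{equation}
with $C$ independent of $t$. By Lemma \ref{lem:circle}, the left side is at least $\pi\alpha^2d^2\log(r/t)$. Letting $t\to0$ gives $\alpha|d|\le q$.
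\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma} (i)]
\emph{Step 1 (Vorticity).} Let $\mu$ be given by Lemma \ref{lem:vort}. Take $r$ so small that the discs $B_r(x_k)$ are disjoint and $Cr\le\frac14$ in \eqref{compare}. For small $\eps$, Theorem \ref{thm:ball} yields
\begin{equation}\label{local}
GL_{\eps,\lambda_\eps}(u_\eps,B_r(x_k))\ge\alpha|d_k|(\Lambda_\eps+\pi q\log r)+\tfrac14\rem(u_\eps,B_r(x_k))-C.
\end{equation}
The total energy is at most $qK\Lambda_\eps+C$, so $|\mu|(S)\le qK$.

Assume that equality holds. Summing \eqref{local}, we find that $\rem(u_\eps,B_r(x_k))$ and $GL_{\eps,\lambda_\eps}(u_\eps,S_r)$ are bounded for each fixed $r$. Moreover, Lemma \ref{lem:quant} applies at each $x_k$. Hence $\mu$ has $K$ atoms, of weights $\pm q$, and
\begin{equation}\label{bounds}
\int_S|\nabla\rho_\eps|^2+\eps^{-2}(1-\rho_\eps^2)^2\,\vol+\lambda_\eps\haus_g(\J_{u_\eps})\le C.
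\end{equation}

\emph{Step 2 (Fields).} On $\{\rho_\eps\ge\frac12\}$, Step 1 bounds $\nabla u_\eps$ in $L^p$. The complement has area $O(\eps^2)$, so H\"older's inequality gives the same bound there. As $p<2$ is arbitrary, a subsequence of $P(u_\eps)$ converges to a unit section $v$, weakly in every $W^{1,p}$ and in $W^{1,2}_{\rm loc}(S\setminus\spt\mu)$. In particular $j(u_\eps)\rightharpoonup\alpha j(v)$.

If $\lambda=0$, apply Lemma \ref{lem:root} to $2v$ with $\delta=1$ on finitely many discs. Patching along their boundaries gives a root $u\in\ls$ of $v$.

If $\lambda>0$, write $u_\eps=M_\eps\hat u_\eps$ with $M_\eps:=\max\{\rho_\eps,1\}$. By \eqref{bounds} and $SBV$ compactness, a subsequence of $\hat u_\eps$ converges to a root $u$ of $v$, with $\nabla\hat u_\eps\rightharpoonup\nabla u$ and $\haus_g(\J_u)\le\liminf C/\lambda_\eps$. Also $M_\eps\to1$ weakly in $W^{1,2}$, hence strongly in every $L^s$, $s<\infty$. The product rule gives $\nabla u_\eps\rightharpoonup\nabla u$.
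\end{proof}

\subsection{$\Gamma$-liminf}

\begin{lemma}[Energy of a core]\label{lem:corelow}
Under the assumptions of Lemma \ref{lem:quant},
\[
\liminf_{\eps\to0}\big(F_{\eps,\lambda_\eps}(u_\eps,B_r)-c_\eps\big)\ge\pi q^2\log r.
\]
If $\lambda<\infty$, the same holds with $E_\eps$ in place of $F_{\eps,\lambda_\eps}$.
\end{lemma}

\begin{proof}
After conjugation, $\alpha d=q$. Let $\delta>0$. If $t$ is small, \eqref{annulus} provides, for small $\eps$, a good radius $s=s_\eps\in(t,r)$ with $s\int_{\partial B_s}e_\eps(u_\eps)\le\pi q^2+\delta$.

Let $U:=P(u_\eps)$ if $q=\alpha$ and $U:=u_\eps$ if $q=1$. On $\partial B_s$ we have $U=\rho e^{i(\theta+\varphi)}$ with $\varphi$ periodic, and $\rho\to1$ uniformly by Lemma \ref{lem:circle}. Therefore
\[
s\int_{\partial B_s}e_\eps(\rho)+\frac{q^2}2\int_0^{2\pi}|\partial_\theta\varphi|^2\,d\theta\le\delta+o(1).
\]
Extend $U$ from $B_s$ to $B_{2s}$ by interpolating, linearly in the radius, from $\rho$ to $1$ and from $\varphi$ to its mean. The added energy is at most $\pi q^2\log2+C\delta+o(1)$.

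Up to a constant phase and a dilation, the extension is a competitor in the definition of $\gamma_m$ if $q=\alpha$, and of $\beta_m(\eps\lambda_\eps)$ if $q=1$. So its energy is at least $c_\eps+\pi q^2\log(2s)$, where no length term is counted if $q=\alpha$. It follows that the energy of $u_\eps$ in $B_s$ is at least $c_\eps+\pi q^2\log s-C\delta-o(1)$. By Lemma \ref{lem:circle}, the good circles in $B_r\setminus B_s$ contribute at least $\pi q^2\log(r/s)-o(1)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma} (ii)]
We may assume that $GL_{\eps,\lambda_\eps}(u_\eps)\le Kc_\eps+C$. Then we are in the equality case of (i). By \eqref{split} and lower semicontinuity,
\begin{equation}\label{outer}
\liminf_{\eps\to0}GL_{\eps,\lambda_\eps}(u_\eps,S_r)\ge\frac12\int_{S_r}|\nabla u|^2\vol+\lambda\haus_g(\J_u\cap S_r).
\end{equation}
The remainders $\rem$ are bounded on a fixed disc around each $x_k$. Hence, by \eqref{compare} and Lemma \ref{lem:corelow}, each $B_r(x_k)$ carries energy at least $c_\eps+\pi q^2\log r-Cr-o(1)$. Add these bounds and let $r\to0$.
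\end{proof}

\subsection{$\Gamma$-limsup}\label{sec:limsup}

When $\lambda=\infty$, the last step of the construction uses the condition
\begin{equation}\label{star}
I(\eps/r,r\lambda_\eps)\le c_\eps+\pi\log r+o(1)\qquad\text{for every fixed }r\in(0,1].
\end{equation}
By the definition of $\beta_m$, it holds when $\eps\lambda_\eps$ is constant. It also holds when the values $\ell_n=\eps_n\lambda_{\eps_n}$ are prescribed and $\eps_n\to0$ fast enough. In Section \ref{sec:core} we deduce from these two cases that \eqref{star} always holds.

\begin{proof}[Proof of Theorem \ref{thm:gamma} (iii), assuming \eqref{star} if $\lambda=\infty$]
\emph{Step 1 (Reduction).} We may assume $\ren(u)<\infty$, so the phase $\varphi$ in \eqref{phase} is in $W^{1,2}$. Let $\varphi_r$ be its mean on $B_r$, and let $\eta_r$ be a standard cut-off between $B_{r/2}$ and $B_r$. By Poincar\'e's inequality, $\psi_r:=\eta_r(\varphi_r-\varphi)\to0$ in $W^{1,2}$. Replacing $u$ by $e^{iq\psi_r}u$ preserves the jump set and the vorticity, and changes $\ren$ by $o_r(1)$. By a diagonal argument, we may thus assume that $\varphi$ is constant near each $x_k$. The fields inserted below are multiplied by the matching constant phase, and are conjugated if $s_k=-1$.

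\emph{Step 2 ($\lambda<\infty$).} Let $\delta>0$. Take an almost optimal $R$ and $v$, with $|v|\le1$, in the definition of $\gamma_m$. Apply Lemma \ref{lem:root} with a small truncation level $\delta'$ and divide by $1-\delta'$. This gives $u_*\in\as(B_R)$ with $P(u_*)=y/|y|$ on $\partial B_R$ and
\[
E_1(u_*,B_R)\le\pi\alpha^2\log R+\gamma_m+\delta.
\]
Replace $u$ by $u_*(\cdot/\eps)$ in each $B_{R\eps}(x_k)$. The new field $u_\eps$ is admissible, the added jump has length $O(\eps)$, and $j(u_\eps)\to j(u)$ in $L^1$. Its energy is at most $Kc_\eps+GL_0(u)+K\delta+o(1)$.

\emph{Step 3 ($\lambda=\infty$).} For small $r$, replace $u$ in each $B_r(x_k)$ by a rescaled competitor for $I(\eps/r,r\lambda_\eps)$, optimal up to $o(1)$ and of modulus at most $1$. Lemma \ref{lem:I} and Theorem \ref{thm:ball} give $\rem(u_\eps,B_{4r}(x_k))\le C$, with $C$ independent of $r$. By H\"older's inequality, $u_\eps-u$ and $j(u_\eps)-j(u)$ are $o_r(1)$ in $L^1$. By \eqref{compare},
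\begin{equation}\label{upper}
GL_{\eps,\lambda_\eps}(u_\eps)\le K\big(I(\eps/r,r\lambda_\eps)-\pi\log r\big)+\ren(u)+o_r(1)+o(1).
\end{equation}
Now use \eqref{star}. In both cases a diagonal argument concludes the proof.
\end{proof}

There is a limit field of finite energy with exactly $|\chi|/q$ vortices. Indeed, $L^{\otimes1/q}$ has a smooth section with that many zeros, equal to $y$ or $\bar y$ near each of them. We normalize it and, if $q=\alpha$, take a root. Combining Step 2, \eqref{upper}, Lemma \ref{lem:I} and \eqref{local}, we obtain, without using \eqref{star},
\begin{equation}\label{rough}
\big|\min GL_{\eps,\lambda}-|\chi|\Lambda(\eps,\lambda)\big|\le C\qquad\text{for all small $\eps$ and all }\lambda\in(0,\infty].
\end{equation}
The constant is uniform because every sequence $(\eps,\lambda_\eps)$ with $\eps\to0$ has a subsequence along which the difference is bounded.

\section{Proof of the structure theorem}

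This section does not use \eqref{star}.

\subsection{Monotonicity formulas}\label{sec:mono}

Let $u$ minimize $GL_{\eps,\lambda}$ with $\lambda<\infty$. We dilate all lengths by $1/\eps$. The core size becomes $1$, the tension becomes $\ell:=\eps\lambda$, and \eqref{chart} holds with $C\eps$ in place of $C$. In the adapted chart at a point $x$ we set
\[
G(r):=\int_{B_r}|\nabla u|^2+2\ell\int_{\J_u\cap B_r}w\,d\haus,\qquad n(r):=\#(\J_u\cap\partial B_r),\qquad\bar n:=\min\{n,8\}.
\]
Integrating over $\theta\in(0,2\pi)$ at radius $r$, we also set
\[
h:=\int\rho^2,\quad T:=\int|\partial_\theta u|^2,\quad N:=\int|r\partial_ru|^2,\quad Q_\nu:=\int|r\partial_ru-\nu u|^2=N-\nu rh'+\nu^2h.
\]
Finally, let $\Phi_\nu(r):=r^{-\nu}\rho(re^{i\,\cdot})\in L^2(0,2\pi)$. Then $\|r\Phi_\nu'\|^2\le r^{-2\nu}Q_\nu$. The function $h$ is locally absolutely continuous and $G$ is nondecreasing. Hence lower bounds for the a.e.\ derivative of $G$ may be integrated.

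The variations $(1+t\eta^2)u$, with $\eta$ a cut-off, give the Caccioppoli inequality for $\int|\nabla u|^2$. Comparison with $(1-\eta)u$, where $\eta=1$ on $B_r$, then bounds the length term. After halving $r_0$, we get
\begin{equation}\label{cacc}
G(r)\le C\sup_{B_{2r}}\rho^2+Cr^2\le C\qquad(r\le r_0),
\end{equation}
with $C$ independent of $\ell$. Consequently, when we compare $u$ with a bounded competitor in $B_r$ whose Dirichlet integral is at most $G(r)$, the potential and the terms containing $A$ contribute $O(r^2)$.

On almost every circle we can write $u(re^{i\theta})=\phi(\theta)z(\theta)$. Here $\phi$ is piecewise constant with values in the $m$-th roots of unity and has $n$ jumps, while $z\in W^{1,2}(0,2\pi)$ satisfies $z(2\pi)=\zeta z(0)$ for a root of unity $\zeta$. Thus
\[
z=\sum_kz_ke^{ik\alpha\theta},\qquad h=2\pi\sum|z_k|^2,\qquad T=2\pi\alpha^2\sum k^2|z_k|^2,
\]
where $k$ runs over one residue class modulo $m$. We extend $z$ to radii $s<r$ in two ways: \emph{harmonically}, as $\sum z_k(s/r)^{|k|\alpha}e^{ik\alpha\theta}$, or \emph{homogeneously}, as $(s/r)^\nu z(\theta)$. Both extensions have modulus at most $1$; for the first this is the maximum principle on the $m$-fold cover.

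Multiplied by $\phi(\theta)$, either extension is an admissible competitor which jumps on $n$ radii. Without this factor it is also admissible, and jumps at most on one radius and on $\partial B_r$. Since $1+2\pi<8$, we can always achieve a jump length at most $\bar nr$.

The next proof uses a truncated monotonicity formula of the type introduced in \cite{BL}.

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
If $\haus_g(\J_u)>0$, then $\ell\le\ell_*$ for a constant $\ell_*$. At every point of $\spt(\haus_g\llcorner\J_u)$ we have $\sup_{B_r}\rho^2\ge c\,\ell r-Cr^2$ for $r\le r_0$.
\end{lemma}

\begin{proof}
If $n(r)=0$, all $k\alpha$ are integers. The harmonic extension then gives $G\le T+Cr^2\le rG'+Cr^2$, with $C$ independent of $\ell$. If $n(r)\ge1$, then $G'\ge\ell$. Hence $\min\{G/r,\ell\}+Cr$ is nondecreasing.

At $\haus$-a.e.\ point of $\J_u$ we have $G/r\ge\ell$ for small $r$. At such points $G(r)\ge\ell r-Cr^2$ for all $r\le r_0$. These points are dense in the support, so both claims follow from \eqref{cacc}.
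\end{proof}

From now on $\ell\le\ell_*$. The two competitors and the coarea formula give
\begin{align}
G&\le2\pi\alpha\sum|k||z_k|^2+2\ell\bar nr+Cr^2,\label{harm}\\
2\nu G&\le T+\nu^2h+4\nu\ell\bar nr+Cr^2\qquad(0\le\nu\le\tfrac12),\label{hom}\\
rG'&\ge T+N+2\ell\bar nr-Cr^2.\label{deriv}
\end{align}
For a large constant $M$, let $\hat G:=G+Mr^2$ and $W_\nu:=r^{-2\nu}(\hat G-\nu h)$.

\begin{lemma}[Monotonicity]\label{lem:mono}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $y,y'\in B_r$ and $2r\le r_0$, we have $|v(y)-v(y')|^2\le C(|y-y'|/r)^\alpha\hat G(2r)$.
\item For $0\le\nu\le\frac12$, we have $rW_\nu'\ge r^{-2\nu}Q_\nu$.
\item If $\rho(0)=0$, then $W_\alpha\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{harm}, $\alpha G\le T+2\ell\bar nr+Cr^2$. With \eqref{deriv} this gives
\begin{equation}\label{decay}
r\hat G'\ge\alpha\hat G+N.
\end{equation}
So $r^{-\alpha}\hat G$ is nondecreasing, at every centre. By \eqref{chart}, Morrey's lemma gives (a).

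Next, \eqref{hom} and \eqref{deriv} yield $r\hat G'-2\nu\hat G\ge N-\nu^2h$, which is (b).

For (c), \eqref{decay} shows that $\int_0^{r_0}s^{-\alpha-1}N\,ds<\infty$. Since $h(0+)=0$, we get $\sqrt{h(r)}\le\int_0^r\sqrt N\,\frac{ds}s=o(r^{\alpha/2})$. Inequality \eqref{decay} also reads
\[
r(\hat G-\alpha h)'\ge\alpha(\hat G-\alpha h)+Q_\alpha.
\]
Hence $r^{-\alpha}(\hat G-\alpha h)$ is nondecreasing, and its limit at $0$ is nonnegative.
\end{proof}

The lemma also holds, with $\ell=0$, for local minimizers $V$ of $E_1^{(m)}$ with $|V|\le1$. Indeed, on a.e.\ circle $V$ has a root $z\in W^{1,2}(0,2\pi)$, chosen separately on each arc where $V\neq0$. We compare $V$ with the image under $P$ of the extensions of $z$. The quantities $G,T,N,Q_\nu$ are computed pointwise from any branch of $P^{-1}$.

We will need to pass to the limit in rescaled minimizers. Let $\mathcal E$ be either $E_1$ or $\frac12\int|\nabla u|^2$, regarded through \eqref{split} as a functional of $P(u)$.

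\begin{lemma}[Vanishing tension]\label{lem:limit}
Let $\ell_k\to0$ and $\frac12\le w_k\le2$. Let $u_k\in\as(B_R)$ be such that $v_k=P(u_k)$ is bounded in $W^{1,2}\cap L^\infty$ and converges uniformly to $V$. Assume that $u_k$ minimizes $\mathcal E+\ell_k\int_{\J}w_k$ up to $o(1)$, against every sequence of compactly supported modifications that is bounded in $L^\infty$ and has gradients bounded in $L^2$.

Then $V$ minimizes $\mathcal E$ under compactly supported $W^{1,2}$ perturbations. Moreover, for $r<R$, we have $\mathcal E(v_k,B_r)\to\mathcal E(V,B_r)$ and $\ell_k\haus(\J_{u_k}\cap B_r)\to0$.
\end{lemma}

\begin{proof}
We may assume that $|\nabla v_k|^2dy$ converges weakly to a measure $\varsigma$. Let $\tilde V$ be bounded and equal to $V$ outside $B_r$, where $\varsigma(\partial B_r)=0$. Let $r<r'<R$ and $\delta>0$. Put $\tilde v_k:=\tilde V+\eta_1(v_k-V)$, where $\eta_1=0$ on $B_r$ and $\eta_1=1$ outside $B_{r'}$. Let $\eta_2\in C_c^\infty(B_R;[0,1])$ equal $1$ on $B_{r'}$.

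As a competitor take, in $B_{r'}$, the root of $(|\tilde v_k|-\delta)_+\tilde v_k/|\tilde v_k|$ given by Lemma \ref{lem:root}. Outside $B_{r'}$ take $(|u_k|-\delta\eta_2)_+u_k/|u_k|$. This field is admissible. Its jump set has bounded length in $\bar B_{r'}$ and is contained in $\J_{u_k}$ elsewhere. Hence
\[
\limsup_k\Big(\mathcal E(v_k,B_r)+\tfrac{\ell_k}2\haus(\J_{u_k}\cap B_r)\Big)\le\mathcal E(\tilde V,B_r)+C\varsigma(\bar B_{r'}\setminus B_r)+C\delta.
\]
Let $\delta\to0$ and then $r'\to r$. Lower semicontinuity gives the minimality of $V$; unbounded competitors can be truncated. The choice $\tilde V=V$ gives the convergences for a dense set of radii, hence for all radii.
\end{proof}

\subsection{The jump set}

\begin{proof}[Proof of Theorem \ref{thm:min} (i)]
Outside $\spt(\haus_g\llcorner\J_u)$, $u$ is a Sobolev solution of the Ginzburg--Landau equation, hence smooth. So this support equals $\Sigma:=\Sigma_u$. By Lemma \ref{lem:nondeg} it is empty if $\ell>\ell_*$. Otherwise $v$ is H\"older continuous by Lemma \ref{lem:mono}. Let $Z:=\Sigma\cap\{\rho=0\}$.

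\emph{Step 1 (Away from $Z$).} On a disc where $\rho>0$, write $u=\phi u_0$. Here $u_0$ is a continuous $W^{1,2}$ root of $v$, and $\phi$ takes values in the roots of unity. Varying $u_0$ shows that $u_0$ solves the Ginzburg--Landau equation. Changing $\phi$ does not affect the bulk energy, so $\phi$ locally minimizes the length of its jump set.

In particular $\J_u$ is a stationary integral varifold in $S\setminus Z$. By \cite{AA}, such a varifold is a locally finite geodesic network, balanced at each vertex. Two consecutive edges cannot meet at an angle below $120^\circ$. Otherwise we could replace their initial pieces by a shorter tripod, changing $\phi$ in the two triangles so created. Hence all vertices outside $Z$ are triple junctions with equal angles.

\emph{Step 2 (Blow-up at a point of $Z$).} Suppose that points $x_k\in Z\setminus\{x\}$ converge to $x\in Z$. In the chart at $x$, let $r_k:=|x_k|$ and assume $x_k/r_k\to y_0$. Let $\nu$ be the largest number in $[0,\frac12]$ with $W_\nu\ge0$ on $(0,r_0]$. By Lemma \ref{lem:mono} (b), for fixed $0<a<b$,
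\[
\frac{\|\Phi_\nu(br)-\Phi_\nu(ar)\|^2}{\log(b/a)}\le\int_{ar}^{br}s^{-2\nu}Q_\nu\frac{ds}s\le W_\nu(br)-W_\nu(ar).
\]
If $\nu=\frac12$, the right side tends to $0$ with $r$, and $W_\nu$ is bounded. If $\nu<\frac12$, then for each $\nu'\in(\nu,\frac12]$ monotonicity gives $W_{\nu'}<0$ near $0$. Hence $0\le W_\nu(r)=o(\|\Phi_\nu(r)\|^2)$. In both cases, with $t_k^2:=h(r_k)+r_k$, we obtain for $b>1$
\[
\hat G(br_k)\le C_bt_k^2,\qquad\int_{ar_k}^{br_k}Q_\nu\frac{ds}s=o(t_k^2).
\]
Let $u_k:=u(r_k\,\cdot)/t_k$. By Lemma \ref{lem:mono} (a), a subsequence of $P(u_k)$ converges locally uniformly and weakly in $W^{1,2}_{\rm loc}$ to a map $V$. This map is $\nu$-homogeneous, and $V(y_0)=0$.

\emph{Step 3 ($Z$ is finite).} By Step 1, the local continuous roots of $V$ are harmonic where $V\ne0$. On a maximal arc of the unit circle where $V\ne0$, a root therefore solves $z''+\nu^2z=0$ and vanishes at both ends. The arc has length at most $2\pi$, which forces $\nu=\frac12$ and length $2\pi$. Measuring $\theta\in[0,2\pi]$ from $y_0$, we conclude that
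\[
V=\zeta\,r^{1/2}\sin(\theta/2)\qquad\text{for some }\zeta\in\cc,\text{ possibly }0.
\]
The rescaled tension is $\ell_k:=\ell r_k/t_k^2$. Lemma \ref{lem:nondeg} at $x_k$ gives $\sup_{B_s(y_0)}|V|^2\ge cs\limsup\ell_k$ for all small $s$. Since $V$ is Lipschitz near $y_0$, it follows that $\ell_k\to0$. Thus $h(r_k)/t_k^2\to1$, and so $\zeta\ne0$.

The potential and the connection contribute $O(r_k^2/t_k^2)=o(1)$ to the rescaled energy. By Lemma \ref{lem:limit}, $V$ minimizes the Dirichlet part of $E^{(m)}_1$. But $V$ has constant phase and $|V|$ is not harmonic. Replacing $|V|$ in a disc by its harmonic extension lowers the energy, a contradiction. Hence the compact set $Z$ is finite.

\emph{Step 4 (Finitely many edges).} Let $x\in Z$. Choose a small closed disc $D$ centred at $x$, with $D\cap Z=\{x\}$, whose boundary meets $\Sigma$ transversally in finitely many points and contains no vertex.

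The set $\Sigma\cap D$ contains no Jordan curve. Otherwise, multiplying $u$ inside the curve by a suitable root of unity would remove the jump along an arc and create no new jump.

Each component of $\Sigma\cap D\setminus\{x\}$ is therefore a locally finite tree. Its leaves lie on $\partial D$, and its ends converge to $x$. It has at most one end, since two ends would close a Jordan curve through $x$. Such a tree has at least one leaf and, having finitely many leaves, only finitely many triple junctions. So $\Sigma\cap D$ consists of finitely many geodesic arcs.
\end{proof}

\subsection{The zeros}

The first lemma adapts Mironescu's argument \cite{M}. It uses only variations of the domain and of the modulus, so it needs no information on the zero set.

\begin{lemma}[Entire minimizers]\label{lem:profile}
Let $V$ be a local minimizer of $E_1^{(m)}$ in $\cc$, with $|V|\le1$, $V(0)=0$ and $|V|\to1$ at infinity. Let $d$ be its degree at infinity. Then
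\[
\liminf_{R\to\infty}\frac{E_1^{(m)}(V,B_R)}{\log R}\ge\pi\alpha^2\max\{d^2,1\}.
\]
If $|d|=1$ and equality holds, then $V=f(r)e^{id\theta}$ up to a constant phase.
\end{lemma}

\begin{proof}
Let $\Pi:=\frac{r^2}2\int(1-\rho^2)^2d\theta$, so that $E_1^{(m)}(V,B_R)\ge\frac12\int_0^R(T+\Pi)\frac{dr}r$. A dot denotes $r\frac d{dr}$. Radial inner variations and the variations $(1+t\eta)V$ give
\begin{equation}\label{poho}
T-N+\Pi=\int_{B_r}(1-\rho^2)^2,\qquad\tfrac12\dot h=G-\int_{B_r}\rho^2(1-\rho^2).
\end{equation}
Let $a:=\dot f/f>0$. The equation for $f$ reads $\dot a=\alpha^2-a^2-r^2(1-f^2)$. Define $\mathcal M(r)$ by
\begin{align*}
f^2\mathcal M&:=T-\alpha^2h-Q_a+\frac{r^2}2\int(f^2-\rho^2)^2d\theta\\
&\phantom{:}=(T-N+\Pi)+a\dot h-(\dot a+2a^2)h-\pi r^2(1-f^4).
\end{align*}
By \eqref{poho}, the second line is locally absolutely continuous. Differentiate it, using $(T-N+\Pi)^{\textstyle\cdot}=2\Pi$ and $\frac12\ddot h=T+N-r^2\int\rho^2(1-\rho^2)d\theta$. This gives
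\[
f^2\dot{\mathcal M}=4aQ_a+(1+a)r^2\int(f^2-\rho^2)^2d\theta\ge0.
\]
As $r\to0$, \eqref{poho} and Lemma \ref{lem:mono} (c) give $f^2\mathcal M=2\alpha(G-\alpha h)+O(r^2)\ge-Cr^2$. Hence $\mathcal M\ge0$.

As $r\to\infty$, we have $h\to2\pi$ and $\frac{r^2}2\int(f^2-\rho^2)^2d\theta\le\Pi+O(r^{-2})$. Therefore
\[
\liminf_{r\to\infty}(T+\Pi)\ge2\pi\alpha^2+\mathcal M(\infty).
\]
Also $\liminf T\ge2\pi\alpha^2d^2$. This proves the inequality.

In the equality case, $\mathcal M\equiv0$. Then $\rho=f$ and $Q_a=0$, so $V=f(r)e^{i\psi(\theta)}$. The identity $\mathcal M=0$ becomes $\int\psi'^2=2\pi$. As $\int\psi'=2\pi d$ and $|d|=1$, we get $\psi'=d$.
\end{proof}

Convergence to this profile does not by itself exclude several zeros at mutual distance $o(\eps)$. The next lemma controls all smaller scales. We return to the setting of Section \ref{sec:mono}.

\begin{lemma}[Control at all scales]\label{lem:scales}
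Let $\rho(0)=0$, and assume that $\|\Phi_\alpha\|^2\ge14\ell$ on $[r_1,r_2]\subset(0,r_0]$. Then
\[
\|\Phi_\alpha(r_1)-\Phi_\alpha(r_2)\|^2\le C\big(W_\alpha(r_2)+r_2^{1/3}+\ell\big),
\]
with $C$ independent of $r_1$, $r_2$ and $\ell\le\ell_*$.
\end{lemma}

\begin{proof}
Let $X:=G-\alpha h-2\ell r$ and $Y:=T-\alpha^2h+2\ell r(\bar n-1)$. By \eqref{deriv}, $rX'\ge Y+Q_\alpha-Cr^2$.

\emph{Step 1 (A two-sided epiperimetric inequality).} We claim that, a.e.\ on $[r_1,r_2]$,
\begin{equation}\label{epi}
2\alpha X\le\tau Y+Cr^{2\alpha+1/3}\qquad\text{for both }\tau=\tfrac78\text{ and }\tau=\tfrac98.
\end{equation}
For integers $k$ with $|k|\ne1$ we have $2(|k|-1)\le\tau(k^2-1)-\frac12$. Hence \eqref{harm} gives
\begin{equation}\label{modes}
2\alpha X\le\tau(T-\alpha^2h)-\pi\alpha^2\sum_{|k|\ne1}|z_k|^2+4\alpha\ell r(\bar n-1)+Cr^2.
\end{equation}
If $m\ge3$, then $r\le r^{2\alpha+1/3}$, so the length terms are absorbed in the error and \eqref{epi} follows.

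Let $m=2$. If $n=1$, then \eqref{modes} implies \eqref{epi} directly. If $n$ is even, all $k$ are even, and the negative term in \eqref{modes} equals $-h/8$. Since $h\ge14\ell r$, it absorbs $2\ell r|1-\tau||\bar n-1|$.

If $n\ge3$ is odd, we improve the competitor. Cut the harmonic extension along the radius ending at one jump point. Join the other $n-1$ jump points in consecutive pairs by chords, and change the sign in the regions cut off by these chords. By averaging over the $n$ choices of the first point, we can arrange that the corresponding arcs have total angle at most $\pi(n-1)/n$. The chords then have total length at most $\sqrt3\,r$ if $n=3$, and at most $\pi r$ if $n\ge5$. In both cases this is at most $\frac78(\bar n-1)r$. So $\bar n-1$ can be replaced by $\frac78(\bar n-1)$ in \eqref{modes}, which proves \eqref{epi}.

\emph{Step 2 (Integration).} Choosing $\tau$ according to the sign of $X$, we get
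\[
Y\ge2\alpha X+\tfrac{2\alpha}9|X|-Cr^{2\alpha+1/3}.
\]
Let $\bar W:=r^{-2\alpha}X+M'r^{1/3}$, with $M'\ge M$ large. Then
\[
r\bar W'\ge r^{-2\alpha}Q_\alpha+\tfrac{2\alpha}9|\bar W|\ge\|r\Phi_\alpha'\|^2+\tfrac{2\alpha}9|\bar W|.
\]
Thus $\sgn(\bar W)|\bar W|^{1/2}$ is nondecreasing, and its derivative is at least $c\|\Phi'_\alpha\|$ almost everywhere. By Lemma \ref{lem:mono} (c),
\[
-2\ell\le\bar W(r_1)\le\bar W(r_2)\le W_\alpha(r_2)+M'r_2^{1/3}.
\]
Integrating over $[r_1,r_2]$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min} (ii)]
It suffices to argue along subsequences, so we assume that $\lambda_\eps$ converges in $[0,\infty]$. By \eqref{rough}, we are in the equality case of Theorem \ref{thm:gamma} (i), and \eqref{bounds} holds.

\emph{Step 1 (Blow-up).} By Lemma \ref{lem:mono} (a), each zero carries a fixed amount of potential energy in its $\eps$-neighbourhood. By \eqref{bounds}, after extraction there are zeros $x_1^\eps,\dots,x_n^\eps$, at mutual distances $\gg\eps$, such that every zero lies within $C\eps$ of one of them.

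By \eqref{cacc} and Lemma \ref{lem:limit}, the dilations of $P(u_\eps)$ by $1/\eps$ about $x_i^\eps$ converge, locally uniformly and in energy, to local minimizers $V_i$ of $E_1^{(m)}$. These are uniformly H\"older continuous and have finite potential energy. Hence $|V_i|\to1$ at infinity. Their degrees satisfy $\sum d_i=m\chi$, the degree of $L^{\otimes m}$.

\emph{Step 2 (Counting the cores).} Fix $R\ge1$. Let $\eta$ be a standard cut-off vanishing on the discs $B_{R\eps}(x_i^\eps)$ and equal to $1$ outside the discs $B_{2R\eps}(x_i^\eps)$. By \eqref{split} and \eqref{bounds},
\[
GL_{R\eps,\lambda_\eps}(\eta u_\eps)\le GL_{\eps,\lambda_\eps}\Big(u_\eps,S\setminus\bigcup_iB_{R\eps}(x_i^\eps)\Big)+C,
\]
with $C$ independent of $R$. Since $\eps\lambda_\eps\to0$, we have $\Lambda(R\eps,\lambda_\eps)=\Lambda_\eps-\pi\alpha\log R$ for small $\eps$. Using \eqref{rough} at both core sizes, we obtain
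\begin{equation}\label{count}
\sum_iE_1^{(m)}(V_i,B_R)\le\pi\alpha|\chi|\log R+C.
\end{equation}
Lemma \ref{lem:profile} now gives $\sum\max\{d_i^2,1\}\le m|\chi|=|\sum d_i|$. Hence $n=m|\chi|$, every $d_i$ equals $\sgn\chi$, and every $V_i$ is the radial profile.

\emph{Step 3 (One zero in each core).} Work in the dilated chart at $x_i^\eps$, and fix a small $r_2$. By Step 1, $\Phi_\alpha(r_2)\to r_2^{-\alpha}f(r_2)$. Also $W_\alpha(r_2)$ converges to its value for the radial profile, which is $O(r_2)$. Since $\ell\to0$, Lemma \ref{lem:scales} and a continuity argument in $r$ yield
\[
\sup_{0<r\le r_2}\|\Phi_\alpha(r)-f_0\|\le Cr_2^{1/6}+o(1).
\]
As $W_\alpha$ is nondecreasing, it follows that $\hat G(r)=r^{2\alpha}(W_\alpha+\alpha\|\Phi_\alpha\|^2)\le Cr^{2\alpha}$. By Lemma \ref{lem:mono} (a), the functions $\Phi_\alpha(r)$, $r\le r_2/2$, are equi-H\"older in $\theta$. So they are close to $f_0$ uniformly, and not only in $L^2$.

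On $B_R\setminus B_{r_2/2}$ we have $\rho\to f$ uniformly. Letting $\eps\to0$ and then $r_2\to0$, we find that $\rho(y)/f(|y|)\to1$ uniformly on $B_R\setminus\{0\}$, for every $R$. In particular there are no further zeros.

\emph{Step 4 (Away from the cores).} Let $x_0^\eps$ be at distance $\gg\eps$ from all the zeros, and let $V_0$ be a blow-up limit about $x_0^\eps$. The proof of \eqref{count} allows us to include $V_0$ in the sum. Hence $E_1^{(m)}(V_0,B_R)=o(\log R)$. The first identity in \eqref{poho} then forces $|V_0|\equiv1$. Thus $|u_\eps(x_0^\eps)|\to1$, which completes the proof.
\end{proof}

\begin{remark}[The planar Dirichlet problem]\label{rem:planar}
Consider minimizers in the setting of \cite{GMM}: a smooth convex domain, $\lambda=1$, and a boundary datum of degree $d>0$. The following facts are proved there, along subsequences. The energy is at most $\pi\alpha d\leps+C$, and there are $md$ distinct interior limit vortices. For small $\eps$, the datum is attained, the jump set avoids the boundary, and there are no zeros outside any fixed neighbourhood of the limit vortices.

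The proof of Theorem \ref{thm:min} (i) is local. In the proof of (ii), Theorem \ref{thm:ball}, applied on discs around the limit vortices, replaces \eqref{bounds} and the lower bound in \eqref{rough}. Hence, for small $\eps$, there are exactly $md$ zeros and $\Sigma_{u_\eps}$ is a finite forest containing them. Each tree contains a multiple of $m$ zeros, because $u_\eps$ is continuous on a curve surrounding it. Conversely, outside any forest with this property, $P(u_\eps)$ has a continuous root with the correct boundary values. So $\Sigma_{u_\eps}$ is a shortest such forest: it solves the Steiner problem of \cite{GMM} for the zeros of $u_\eps$.
\end{remark}

\section{Proof of the formulas for the core energies}\label{sec:core}

\begin{proof}[Proof of Theorem \ref{thm:core}, of \eqref{star} and of Theorem \ref{thm:min} (iii)]
The numbers $\gamma_m$ and $\beta_m(\ell)$ do not depend on $S$ or $L$, and Theorem \ref{thm:min} (iii) is empty if $\chi=0$. After conjugation, we may therefore assume $\chi>0$.

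Consider a sequence $(\eps,\lambda_\eps)$ for which Theorem \ref{thm:gamma} (iii) is already known. Let $u_\eps$ be minimizers converging to $u$, with vortices $x_1,\dots,x_K$, where $K=\chi/q$. Comparing with a recovery sequence for $u$, and using \eqref{outer} and \eqref{compare}, we get
\begin{equation}\label{tight}
\limsup_{\eps\to0}\sum_{k=1}^K\big(F_{\eps,\lambda_\eps}(u_\eps,B_r(x_k))-c_\eps-\pi q^2\log r\big)\le o_r(1).
\end{equation}
If $\eps\lambda_\eps\to0$, then Theorem \ref{thm:min} (ii) and Lemma \ref{lem:vort} show that exactly $mq$ zeros converge to each $x_k$.

\emph{Step 1 (The constant $\gamma_m$).} Let $\gamma(R):=E_1^{(m)}(fe^{i\theta},B_R)-\pi\alpha^2\log R$. The competitor $fe^{i\theta}/f(R)$ shows that $\gamma_m\le\liminf\gamma(R)$.

Conversely, take $\lambda_\eps=1$. The disc of radius $R\eps$ about the zero near $x_k$ carries energy $\gamma(R)+\pi\alpha^2\log R+o(1)$. By Lemma \ref{lem:circle}, the larger concentric circles in $B_r(x_k)$ carry at least $\pi\alpha^2\log\frac r{R\eps}-\frac CR-o(1)$. Then \eqref{tight} gives $\gamma(R)\le\gamma_m+C/R$.

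\emph{Step 2 (Large $\ell$).} The function $\beta_m$ is an infimum of nondecreasing affine functions, and it is finite by Lemma \ref{lem:I}. So it is concave, nondecreasing and continuous on $(0,\infty)$. If $\ell>\ell_*$, minimizers do not jump, and $\min GL_{\eps,\ell/\eps}=\min GL_{\eps,\infty}$. Both sequences satisfy \eqref{star}. Hence \eqref{minima} gives $\beta_m(\ell)=\gamma_1$.

\emph{Step 3 (Upper bound for small $\ell$).} Let $D_{t,R}:=B_R\setminus\bigcup_iB_t(a_i)$. Integration by parts gives, for the field \eqref{ua},
\begin{equation}\label{BBH}
\frac12\int_{D_{t,R}}|\nabla u_a|^2=\pi\log R+\pi\alpha|\log t|-\pi\alpha^2\sum_{i\ne j}\log|a_i-a_j|+\text{error},
\end{equation}
where the error vanishes as $t\to0$ and then $R\to\infty$. By \cite[Chapter I]{BBH}, the same expansion holds for the minimum of $\frac{\alpha^2}2\int_{D_{t,R}}|\nabla V|^2$ over unit-valued maps $V$ of degree one around each $a_i$.

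Cut off the phase $\varphi$ of $u_a$ in $B_{2R}\setminus B_R$, and insert cores at the $a_i$ as in Steps 1 and 2 of Section \ref{sec:limsup}. Choosing $a$ optimal and letting $R\to\infty$, we find
\begin{equation}\label{Iupper}
I(\eps,\lambda)\le\pi\leps+\pi(1-\alpha)\log(\eps\lambda)+m\gamma_m+\sigma_m+o(1)\qquad\text{as }\lambda\to\infty,\ \eps\lambda\to0.
\end{equation}
This implies the upper bound for $\beta_m(\ell)$ as $\ell\to0$.

\emph{Step 4 (Lower bound for a cluster).} Let $u_\eps$ be minimizers, with $\lambda_\eps\to\infty$ and $\ell=\eps\lambda_\eps\to0$. This step does not use \eqref{star}. Fix $k$ and a small $r$. Dilate by $\lambda_\eps$ about one of the $m$ zeros near $x_k$. We obtain fields $\tilde u_\eps$ on $B_{R_\eps}$, where $R_\eps=(r-o(1))\lambda_\eps$, with zeros $a_1^\eps=0,a_2^\eps,\dots,a_m^\eps$. By \eqref{rough}, \eqref{local} and \eqref{bounds},
\[
F_{\ell,1}(\tilde u_\eps,B_{R_\eps})\le\pi\alpha|\log\ell|+\pi\log R_\eps+C,\qquad\haus(\J_{\tilde u_\eps})\le C.
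\]
Each zero lies on the closure of the jump set, since its index is not a multiple of $m$. The component containing $a_1^\eps$ is a tree of bounded length. The field $\tilde u_\eps$ is continuous on a curve closely surrounding this tree. So the tree contains a multiple of $m$ zeros, hence all of them. Up to a subsequence, $a^\eps\to a$, and $\haus(\J_{\tilde u_\eps}\cap B_R)\ge\St(a)-o(1)$ for large fixed $R$.

By Lemma \ref{lem:circle} with $d=m$, the annulus $B_{R_\eps}\setminus B_R$ carries energy at least $\pi\log(R_\eps/R)-o(1)$. Hence
\[
F_{\ell,1}(\tilde u_\eps,B_R)\le\pi\alpha|\log\ell|+C.
\]
Apply Theorem \ref{thm:ball}, with core size $\ell$ and tension $1$, on small discs around the distinct points among the $a_i$. The lower bounds add up to $\pi\alpha|\log\ell|-C$, so Lemma \ref{lem:quant} applies on each disc. It shows that the $a_i$ are distinct.

By Lemma \ref{lem:corelow}, each $B_t(a_i)$ carries bulk energy at least $\pi\alpha^2\log(t/\ell)+\gamma_m-o(1)$. On $D_{t,R}$ we have $|\tilde u_\eps|\to1$ uniformly, so the right side of \eqref{BBH} bounds the bulk energy from below in the limit. Adding all contributions, and letting $t\to0$ and $R\to\infty$, we obtain
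\begin{equation}\label{cluster}
\liminf_{\eps\to0}\Big(F_{\eps,\lambda_\eps}(u_\eps,B_r(x_k))-\pi\log\frac r\eps-\pi(1-\alpha)\log\ell\Big)\ge m\gamma_m+\mathcal V(a).
\end{equation}

\emph{Step 5 (Conclusion).} Given $\ell_n\to0$, choose $\eps_n\to0$ so fast that $\lambda_{\eps_n}:=\ell_n/\eps_n\to\infty$ and \eqref{star} holds. Then \eqref{tight} and \eqref{cluster} give
\[
\beta_m(\ell_n)\ge\pi(1-\alpha)\log\ell_n+m\gamma_m+\sigma_m-o(1).
\]
This completes the proof of Theorem \ref{thm:core}.

Now let $\lambda_\eps\to\infty$ be arbitrary. To prove \eqref{star}, we may assume that $\eps\lambda_\eps\to\ell\in[0,\infty]$. If $\ell=0$, use \eqref{Iupper} and the expansion of $\beta_m$. If $0<\ell<\infty$, use a fixed almost optimal competitor for $\beta_m(\ell)$ and the continuity of $\beta_m$. If $\ell=\infty$, use $I(\cdot,\lambda)\le I(\cdot,\infty)$ and Step 2. Thus \eqref{star} always holds, and Theorem \ref{thm:gamma} is proved.

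Consequently \eqref{tight} is valid for every sequence. Together with \eqref{cluster} and the expansion of $\beta_m$, it forces $\mathcal V(a)=\sigma_m$ for each cluster. This is Theorem \ref{thm:min} (iii).
\end{proof}

\appendix
\section{Proof of the ball construction with line tension}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
We may assume that the energy is finite. Dilating $B_r$ to $B_1$ multiplies $\int\rho^2\xi^p$ by $r^{p-2}\ge1$, so we may also assume $r=1$. Let
\[
\lambda':=\min\{\lambda/2,1/\eps\},\qquad H(\xi):=\tfrac12(\xi^2-\xi^p+1)\ge0.
\]
Since $\frac12\int\rho^2\le\frac14E_\eps(\rho,B_1)+C$, by \eqref{split} it suffices to show
\begin{equation}\label{goal}
\tfrac14E_\eps(\rho,B_1)+\int_{B_1}\rho^2H(\xi)+\lambda'\haus(\J_u)\ge\alpha|d|\Lambda(\eps,\lambda)-C.
\end{equation}

\emph{Step 1 (Smoothing).} Let $v_n\to v=P(u)$ in $W^{1,2}$, with $v_n$ smooth. Set
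\[
\rho_n:=|v_n|,\qquad\xi_n:=\alpha|j(v_n)|/\rho_n^2,\qquad b_n:=|\nabla(v_n-v)|+|v_n-v|/\eps.
\]
The first two terms of \eqref{goal} are continuous under this approximation, and $\int b_n\to0$. Along a subsequence, $v_n\to v$ uniformly on a.e.\ circle centred at $0$. So for large $n$ the set $\mathcal G$ of radii in $(\frac14,\frac12)$ on whose circle $v_n$ has no zero and has degree $d$ has measure greater than $\frac18$.

Let $t\in(0,1)$. Consider a circle $\partial B$ of radius at least $\eps$ on which $\rho_n>t$ and $\deg v_n\notin m\zz$. Then
\begin{equation}\label{alt}
\#(\J_u\cap\partial B)+\frac1t\int_{\partial B}b_n\ge1.
\end{equation}
Otherwise $u$ would be continuous on $\partial B$ and $|v_n-v|<t$ there. This would give $\deg v_n=\deg v=m\deg u$.

\emph{Step 2 (Initial discs).} Let $\eta\in C_c^\infty(B_1;[0,1])$ equal $1$ on $B_{3/4}$, and put $\zeta:=\eta(1-\rho_n^2)$. For a.e.\ $t\in(0,1)$, the set $\{\zeta\ge1-t^2\}$ is bounded by finitely many closed curves, of total length $a(t)$. It contains $\{\rho_n\le t\}\cap B_{3/4}$. We cover it by finitely many disjoint closed discs whose radii add up to at most $a(t)$. By the coarea formula,
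\begin{equation}\label{coarea}
\int_0^1(1-t^2)\,a(t)\,2t\,dt\le\int_{\{\rho_n<1\}}\zeta|\nabla\zeta|\le C\eps E_\eps(\rho_n,B_1).
\end{equation}

\emph{Step 3 (Growth).} Fix $t$. For a disc $B$ of radius $r_B$, let $d_B:=\deg(v_n,\partial B)$ if $B\subset B_{3/4}$, and $d_B:=0$ otherwise. Let $s$ be the sum of the radii. As long as $s<\frac1{16}$, some circle with radius in $\mathcal G$ avoids all the discs. Hence $\sum|d_B|\ge|d|$, and
\[
\max_B|d_B|/r_B\ge|d|/s.
\]
Dilate the discs attaining this maximum, by a common factor about their centres. Whenever two discs meet, replace them by a disc which contains both and whose radius is the sum of their radii. After finitely many such events and changes of the dilated family, $s$ reaches $\frac1{16}$. The annuli swept out are disjoint and lie in $\{\rho_n>t\}$.

Let $s_1:=\pi m|d|/\lambda'$. Set $\psi(s):=\pi\alpha^2|d|/s$ for $s<s_1$, and $\psi(s):=\pi\alpha|d|/s$ for $s\ge s_1$. We claim that, for a.e.\ $s$, each growing disc satisfies
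\begin{equation}\label{gain}
\int_{\partial B}H(\xi_n)+\lambda'\Big(\#(\J_u\cap\partial B)+\frac1t\int_{\partial B}b_n\Big)\ge\psi(s)-Cs^{1-p}.
\end{equation}
Indeed, $\xi^p\le s^{2-p}\xi^2+s^{-p}$ and $r_B\le s$, so
\[
\int_{\partial B}H(\xi_n)\ge(1-s^{2-p})\frac{\pi\alpha^2d_B^2}{r_B}-\pi s^{1-p}.
\]
We have $\pi\alpha^2d_B^2/r_B\ge\psi(s)$ in three cases: if $s<s_1$; if $|d_B|\ge m$; and if $s\ge s_1$ and $r_B<\eps$, because $s_1\ge m|d|\eps$. In the remaining case \eqref{alt} applies, and $\lambda'\ge\psi(s)$. This proves \eqref{gain}.

\emph{Step 4 (Integration over the levels).} Note that $\int_\eps^1\psi\,ds=\alpha|d|\Lambda(\eps,\lambda)+O(1)$. Integrating \eqref{gain} along the growth gives
\[
\int_{\{\rho_n>t\}}H(\xi_n)+\lambda'\haus(\J_u)+\frac{\lambda'}t\int_{B_1}b_n\ge\alpha|d|\Lambda(\eps,\lambda)-\pi|d|\log^+\frac{a(t)}\eps-C.
\]
This also holds, trivially, if $a(t)\ge\frac1{16}$. Multiply by $2t$ and integrate over $(0,1)$. On the left, use $\int_0^12t\,\mathbf 1_{\{\rho_n>t\}}dt\le\rho_n^2$. On the right, use
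\[
\pi|d|\log^+x\le\delta(1-t^2)x+C_\delta\big(1+|\log(1-t^2)|\big),
\]
with $\delta$ so small that, by \eqref{coarea}, the first term contributes at most $\frac14E_\eps(\rho_n,B_1)$. Letting $n\to\infty$ gives \eqref{goal}.
\end{proof}

\end{document}
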